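\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsthm,amsmath,amssymb,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}[remark]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\patt}{\mathrm{patt}}
\newcommand{\sign}{\mathrm{sign}}
\newcommand{\col}{\mathrm{col}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\tX}{\tilde X}
\newcommand{\tL}{\tilde\Lambda}

\begin{document}
\begin{frontmatter}
\title{Sharp thresholds for pattern recovery by SLOPE in high dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The SLOPE pattern of a vector records its signs, its clusters of equal absolute values and the order of these clusters. Bogdan et al.\ proved that SLOPE recovers this pattern when the number $p$ of predictors is fixed, and left the high-dimensional regime open. We give the exact probability of recovery for Gaussian designs of any size and covariance. For independent Gaussian predictors we derive the critical sample size of every pattern. For independent sub-Gaussian predictors we find the minimax threshold over $s$-sparse vectors with its exact constant, including the contribution of the noise. It is attained by weights which decrease arithmetically and then stay constant, and for strong signals and $\log p=o(s^2)$ it equals $\frac43s^3\log s$. For Gaussian designs, the best data-dependent weights still need $s^3/(3\pi)$ observations. Finally, a normalized design with $p\ge2n$ cannot satisfy the SLOPE irrepresentability condition for all $s$-sparse patterns unless $n$ is at least of order $s^4$.
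\end{abstract}
\end{frontmatter}

\section{Introduction}

A regression problem with many predictors is tractable only if its coefficients have a low-dimensional structure, and this structure is often what one wants to learn. We consider the linear model
\[
Y=X\beta+\varepsilon,\qquad X\in\R^{n\times p},\quad \beta\in\R^p,\quad\varepsilon\in\R^n.
\]
The Sorted L-One Penalized Estimator (SLOPE) \cite{slope} is a minimizer of
\begin{equation}\label{eq:slope}
\tfrac12\|Y-Xb\|^2+J_\Lambda(b),\qquad J_\Lambda(b)=\sum_{i=1}^p\lambda_i|b|_{(i)},
\end{equation}
where $|b|_{(1)}\ge\dots\ge|b|_{(p)}$. The tuning sequence $\Lambda$ satisfies $\lambda_1\ge\dots\ge\lambda_p\ge0$ and $\lambda_1>0$. Constant weights give LASSO and arithmetic weights give OSCAR \cite{oscar}. Minimizers of \eqref{eq:slope} tend to have null components and components tied in absolute value. This information, with the signs and the ranking, forms the SLOPE pattern \cite{ST}.

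Bogdan, Dupuis, Graczyk, Ko{\l}odziejek, Skalski, Tardivel and Wilczy\'nski \cite{B} characterized pattern recovery by a positivity condition and a subdifferential condition. From this they derived an irrepresentability condition and two kinds of consistency theorems. In the first, $X$ is fixed and the signal grows. In the second, $p$, $\beta$ and the shape of $\Lambda$ are fixed and $n\to\infty$. They point to the high-dimensional regime as a subject for further work.

The theory has since been extended to polyhedral gauges and thresholded estimators \cite{GSST}, and to the limiting law of the pattern for fixed $p$ \cite{HWBK}. For precision matrices, \cite{GKNW} gives sufficient conditions for pattern recovery in high dimension and discusses SLOPE and OSCAR weights in the light of these conditions. To our knowledge, the number of observations which SLOPE needs to recover a pattern has not been determined. The natural benchmarks are $2s\log(p-s)$ for sign recovery of an $s$-sparse vector by LASSO \cite{W}, and the order $s\log(p/s)$ for estimation by SLOPE \cite{SC,BLT}.

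In this article $p$, $\beta$ and $\Lambda$ may all vary with $n$. Theorem \ref{th:exact} replaces the limit in \cite[Theorem 4.2(i)]{B} by an identity, valid for Gaussian designs of every size. Our main results are Theorems \ref{th:pattern} and \ref{th:minimax}, which concern independent predictors. The first gives the critical sample size of every pattern, and contains the LASSO threshold as the case without ties. The second gives the minimax threshold, jointly in the sparsity and the signal-to-noise ratio. Theorem \ref{th:data} treats weights which depend on the data.

The worst cases can be described by one function,
\begin{equation}\label{eq:calN}
\cN(a)=\int_0^s\big(\sqrt{2\log p}+ax\big)^2dx .
\end{equation}
For a standard Gaussian design, strong signals and $s\to\infty$, the least favourable pattern with at most $s$ nonzero components requires the following sample size, up to a factor $1+o(1)$.
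\begin{center}
\begin{tabular}{l|c|c}
$\Lambda$ may depend on & threshold & if $\log p=o(s^2)$\\ \hline
the pattern and the data & $\cN(1/\sqrt\pi)$ & $s^3/(3\pi)$\\
the cluster sizes & $\cN(\sqrt{\log s})$ & $\frac13s^3\log s$\\
the sparsity bound $s$ & $\cN(2\sqrt{\log s})$ & $\frac43s^3\log s$
\end{tabular}
\end{center}
The cubic growth has a simple cause. A cluster survives only if the weights assigned to it are more spread out than the noise in the dual vector. Since $\Lambda$ is monotone, these spreads add up from one cluster to the next. Large weights in turn enlarge the residual, and with it the noise in the dual vector.

We start from the characterization in \cite{B}. Conditioning on the active columns and using inverse Wishart laws is the method of \cite{W}; see also \cite{DCPF,CR}. The new steps are the optimization over $\Lambda$ and the lower bounds which hold for all $\Lambda$.

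\subsection{Structure of the paper}
Section \ref{sec:prelim} fixes the notation and describes the subdifferential. Section \ref{sec:exact} gives the exact probability of recovery. Section \ref{sec:thresholds} contains the thresholds, first for random and then for fixed designs. Section \ref{sec:disc} discusses what remains open. All proofs are in the appendix.

\section{Preliminaries on patterns and tuning sequences}\label{sec:prelim}

The pattern $M=\patt(\beta)$ has components $M_i=\sign(\beta_i)\,j$ when $|\beta_i|$ is the $j$th smallest distinct nonzero absolute value of $\beta$, and $M_i=0$ when $\beta_i=0$. We assume $M\ne0$ and put
\[
k=\|M\|_\infty,\qquad \cC_j=\{i\colon|M_i|=j\},\qquad m_j=|\cC_j|\quad(0\le j\le k).
\]
The pattern matrix $U\in\R^{p\times k}$ has entries $U_{ij}=\sign(M_i)\mathbf 1_{(i\in\cC_j)}$. Its columns are in the order opposite to that of \cite{B}. Then $\beta=U\kappa$ with $\kappa\in\cK=\{0<\kappa_1<\dots<\kappa_k\}$. The smallest gap of $\beta$ is $\Delta(\beta)=\min_j(\kappa_j-\kappa_{j-1})$, where $\kappa_0=0$. We write $\tX=XU$, and $P$ for the orthogonal projection onto $\col(U)$.

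\subsection{Blocks of $\Lambda$ and the subdifferential}
Cut $\Lambda$ into consecutive blocks $\Lambda^{(k)},\dots,\Lambda^{(1)},\Lambda^{(0)}$ of lengths $m_k,\dots,m_1,m_0$. For $j\ge1$ let $v_j$ be the mean of $\Lambda^{(j)}$, and let $v_j+a_j^+$ and $v_j-a_j^-$ be its largest and smallest entries. Let $a_0$ be the largest entry of $\Lambda^{(0)}$. Maxima over an empty set are $0$. Since $\Lambda$ is monotone,
\begin{equation}\label{eq:stack}
v_j\ge a_0+\sum_{1\le l<j}a_l^++\sum_{1\le l\le j}a_l^- .
\end{equation}
We put $\tL=(m_jv_j)_{j\ge1}$, $\mu=Uv$ and $\|x\|_m^2=\sum_{j\ge1}m_jx_j^2$, so that $\|\mu\|=\|v\|_m$.

Let $F=\partial J_\Lambda(M)$. It is the convex hull of those signed permutations of $\Lambda$ which maximize the inner product with $M$; see \cite{ST}. By Rado's theorem \cite{MOA}, $x\in F$ if and only if
\begin{itemize}
\item for each $j\ge1$, $(\sign(M_i)x_i)_{i\in\cC_j}$ is majorized by $\Lambda^{(j)}$;
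\item $(|x_i|)_{i\in\cC_0}$ is weakly majorized by $\Lambda^{(0)}$.
\end{itemize}
Weak majorization means that, for each $t$, the sum of the $t$ largest entries is at most the corresponding sum for the block. Majorization requires in addition that the totals agree. Changing the signs of columns of $X$ reduces all questions to the case $M\ge0$.

\begin{lemma}\label{lem:box}
Let $M\ge0$ and $U'x=\tL$.
\begin{enumerate}[(i)]
\item If $x\in F$, then $-a_j^-\le x_i-v_j\le a_j^+$ on $\cC_j$ for $j\ge1$, and $|x_i|\le a_0$ on $\cC_0$.
\item Suppose that $\Lambda^{(j)}$ consists of $\lfloor m_j/2\rfloor$ entries $v_j+a$, as many entries $v_j-a$, and one entry $v_j$ if $m_j$ is odd. The condition for $\cC_j$ holds if $|x_i-v_j|\le a$ on $\cC_j$.
\item Suppose that $\Lambda^{(j)}$ is arithmetic with step $q$. The condition for $\cC_j$ holds if $\max_{\cC_j}x-\min_{\cC_j}x\le qm_j/2$.
\item The condition for $\cC_0$ holds if $|x_i|\le\lambda_p$ on $\cC_0$.
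\end{enumerate}
\end{lemma}

\subsection{Characterization of pattern recovery}
As in \cite{B}, we say that $\Lambda$ \emph{recovers} $M$ if some minimizer of \eqref{eq:slope} has pattern $M$. When $\tX$ has rank $k$, define
\begin{equation}\label{eq:cand}
\hat\kappa=(\tX'\tX)^{-1}(\tX'Y-\tL),\qquad w=Y-\tX\hat\kappa,\qquad\Pi=X'w .
\end{equation}
Note that $U'\Pi=\tL$. By \cite[Theorem 3.1]{B}, $\Lambda$ recovers $M$ if and only if
\begin{equation}\label{eq:char}
\hat\kappa\in\cK\ \text{ (positivity condition)},\qquad \Pi\in F\ \text{ (subdifferential condition)}.
\end{equation}
This is the optimality condition $X'(Y-Xb)\in\partial J_\Lambda(b)$ for $b\in U\cK$, so it also holds when some weights are equal. The \emph{irrepresentability condition} says that $X'X\col(U)$ meets $F$. The \emph{open} one says that it meets the relative interior of $F$.

\section{Exact probability of pattern recovery}\label{sec:exact}

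We first consider the following assumption.
\begin{enumerate}
\item[G.] The rows of $X$ are i.i.d.\ $\mathrm N(0,\Sigma)$ with $\Sigma$ positive definite, and $\varepsilon\sim\mathrm N(0,\sigma^2I_n)$ is independent of $X$, with $\sigma\ge0$.
\end{enumerate}
Put $A=U'\Sigma U$ and
\begin{gather*}
\rho^2=\tL'A^{-1}\tL,\qquad e=A^{-1/2}\tL/\rho,\\
\bar\Pi=\Sigma UA^{-1}\tL,\qquad \Gamma=\Sigma-\Sigma UA^{-1}U'\Sigma .
\end{gather*}

\begin{theorem}\label{th:exact}
Assume G and $n\ge k$. Let $Q_i\sim\chi^2_{n-k+i}$ for $i=0,1,2$, $\xi_0\sim\mathrm N(0,1)$, $\xi\sim\mathrm N(0,I_k-ee')$ and $Z\sim\mathrm N(0,\Gamma)$ be independent. Put
\[
u=\frac{\sigma\xi_0}{\sqrt{Q_1}}-\frac{\rho}{Q_1},\qquad\tau^2=\frac{\rho^2}{Q_1}+\sigma^2Q_0 .
\]
Then the probability that $\Lambda$ recovers $M$ equals
\[
\Prob\bigg(\kappa+A^{-1/2}\Big(ue+\sqrt{\tfrac{\sigma^2+u^2}{Q_2}}\;\xi\Big)\in\cK,\quad\bar\Pi+\tau Z\in F\bigg).
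\]
More precisely, the two vectors in this formula have the joint law of $(\hat\kappa,\Pi)$.
\end{theorem}

\begin{corollary}\label{cor:exact}
Under the same assumptions, if $\bar\Pi$ is not interior to $F$ within $\{x\colon U'x=\tL\}$, then the probability of recovery is at most $1/2$. Otherwise let $\gamma$ be the gauge of $F-\bar\Pi$ on $\ker U'$. Then
\[
\sup_{\alpha>0,\ \patt(\beta)=M}\Prob(\alpha\Lambda\text{ recovers }M)=\Prob\big(\rho^2\gamma(Z)^2\le\chi^2_{n-k+1}\big),
\]
where the chi-square variable is independent of $Z$.
\end{corollary}

\begin{remark}
Fix $p$, replace $\Lambda$ by $\sqrt n\Lambda$ and let $n\to\infty$. Theorem \ref{th:exact} then gives the limit in \cite[Theorem 4.2(i)]{B}. The term $\rho^2/Q_1$ disappears in that limit, but in high dimension it is responsible for the thresholds below. Bounds by $1/2$ of the kind in Corollary \ref{cor:exact} appear in \cite{W,B,GSST}.
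\end{remark}

\section{Thresholds for pattern recovery}\label{sec:thresholds}

\subsection{$X$ is random and the cluster sizes are known}
Here $s=p-m_0$. Let $r_j$ be the number of $l\in\{1,\dots,j\}$ with $m_l\ge2$. Put $d_0=\sqrt{2\log\max(m_0,1)}$ and, for $j\ge1$,
\[
d_j=\sqrt{2(1-1/m_j)\log(m_jr_j)}\ \text{ if }m_j\ge2,\qquad d_j=0\ \text{ if }m_j=1.
\]
For $x=(x_0,\dots,x_k)$ let $h_j(x)=x_0+2(x_1+\dots+x_{j-1})+x_j$. The critical sample size of $M$ is
\[
N(M)=\sum_{j=1}^km_j\,h_j(d)^2 .
\]

\begin{theorem}\label{th:pattern}
Assume G with $\Sigma=I_p$. For each $\eta\in(0,1)$ there is $C=C(\eta)$ such that the following holds for all $n$, $p$, $\sigma$ and $M\neq0$.
\begin{enumerate}[(i)]
\item If $n\le(1-\eta)N(M)-Cs$, then for every $\Lambda$ and every $\beta$ with pattern $M$,
\[
\Prob(\alpha\Lambda\text{ recovers }M\text{ for some }\alpha>0)\le\eta .
\]
\item Let $n\ge(1+\eta)N(M)+Cs$, and let $\Delta>0$ satisfy $\Delta\ge C\sigma\sqrt{\log(2p)/n}$. There is a $\Lambda$, depending only on $\eta,n,\Delta,m_0,\dots,m_k$, such that $\Prob(\Lambda\text{ recovers }M)\ge1-\eta$ for every $\beta$ with pattern $M$ and $\Delta(\beta)\ge\Delta$.
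\end{enumerate}
\end{theorem}

The threshold is therefore sharp whenever $N(M)/s\to\infty$, and in particular for every sequence of patterns with $p-s\to\infty$.

\begin{example}\leavevmode
\begin{itemize}
\item If the nonzero components have no ties and $s<p$, then $N(M)=2s\log(p-s)$.
\item For one cluster of size $s\to\infty$ with $s<p$, $N(M)\sim2s\big(\sqrt{\log(p-s)}+\sqrt{\log s}\big)^2$.
\item For $k\to\infty$ clusters of size $m\ge2$ and $\log p=o(k^2\log s)$, $N(M)\sim\frac83(1-\frac1m)\,sk^2\log s$.
\end{itemize}
\end{example}

\begin{remark}\label{rem:cov}\leavevmode
\begin{enumerate}[(i)]
\item Part (i) concerns the whole solution path, so it covers every data-driven choice of the scale $\alpha$.
\item Well-conditioned correlations do not remove the obstruction. Assume G, let $\Sigma$ have condition number $\chi$, and let $m_j\le2$ for all $j\ge1$. If $n\le(1-\eta)N(M)/\chi-Cs$, then every $\Lambda$ recovers $M$ with probability at most $\eta$.
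\end{enumerate}
\end{remark}

\subsection{$X$ is random and only the sparsity is known}
Let $\cB(s,\Delta)$ be the set of $\beta\ne0$ with at most $s$ nonzero components and $\Delta(\beta)\ge\Delta>0$. One sequence $\Lambda$ must now serve for the whole class. The design need not be Gaussian.
\begin{enumerate}
\item[S.] $\varepsilon=\sigma\varepsilon^\circ$. The entries $\zeta$ of $X$ and $\varepsilon^\circ$ are independent, with $\E\zeta=0$, $\E\zeta^2=1$ and $\E\exp(\zeta^2/K^2)\le2$ for a fixed $K$.
\end{enumerate}
Put $\ell(x)=\sqrt{2\log p}+2x\sqrt{\log s}$ and
\[
n_*=\int_0^s\ell(x)^2dx+\frac{\sigma^2}{\Delta^2}\,\ell(s)^2 .
\]
The integral is $\cN(2\sqrt{\log s})=2s\log p+2s^2\sqrt{2\log p\,\log s}+\frac43s^3\log s$.

\begin{theorem}\label{th:minimax}
Assume S. Let $n,p,s,\sigma,\Delta$ vary along a sequence with $s\le p$ and $s\to\infty$.
\begin{enumerate}[(i)]
\item If $\liminf n/n_*>1$, then for every sufficiently small fixed $\theta>0$ the weights
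\begin{equation}\label{eq:weights}
\lambda_i=(1-\theta)\,n\Delta\,\frac{\ell((s-i)_+)}{\ell(s)}
\end{equation}
satisfy $\inf_{\beta\in\cB(s,\Delta)}\Prob(\Lambda\text{ recovers }\patt(\beta))\to1$.
\item If $\limsup n/n_*<1$ and $s^2+\log p=o(n)$, then
\[
\sup_\Lambda\inf_{\beta\in\cB(s,\Delta)}\Prob(\Lambda\text{ recovers }\patt(\beta))\to0 .
\]
For Gaussian $X$ and $\varepsilon$, the condition $s^2+\log p=o(n)$ is not needed.
\end{enumerate}
\end{theorem}

\begin{remark}\leavevmode
\begin{enumerate}[(i)]
\item The condition $s^2+\log p=o(n)$ holds automatically when $n/n_*$ stays away from $0$.
\item The weights \eqref{eq:weights} are those of OSCAR on the first $s$ ranks and those of LASSO afterwards. Taking $s=p$ shows that, for strong signals, pattern consistency holds uniformly over all patterns as soon as $n$ exceeds $\frac43p^3\log p$ by a constant factor, and not below this level.
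\item In Theorems \ref{th:pattern}(ii) and \ref{th:minimax}(i) one may take $\Lambda$ positive and strictly decreasing, as \cite{B} requires. Adding a very small sequence of this kind only enlarges $F-\mu$ and changes $v$ arbitrarily little, which does not affect the proofs.
\end{enumerate}
\end{remark}

\subsection{$X$ is random and $\Lambda$ depends on the data}
We now let all $p$ weights be chosen with knowledge of $X$, $Y$ and even $\beta$. For i.i.d.\ standard normal $g_i$, put $\bar d_0=\E\max_{i\le m_0}|g_i|$ and $\bar d_j=\E\max_{i\le m_j}g_i$ for $j\ge1$. With $s=p-m_0$, define
\[
\bar N(M)=\sum_{j=1}^km_j\,h_j(\bar d)^2,\qquad D(M)=\sqrt{s(r_k+1)\log(2s)} .
\]

\begin{theorem}\label{th:data}
Assume G with $\Sigma=I_p$, and $n\ge2k$. For each $\eta\in(0,1)$ there is $C=C(\eta)$ with the following properties.
\begin{enumerate}[(i)]
\item If $\sqrt n\le\sqrt{\bar N(M)}-CD(M)$, then for every $\beta$ with pattern $M$,
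\[
\Prob(\text{there exists a }\Lambda\text{ which recovers }M)\le\eta .
\]
\item If $\sqrt n\ge\sqrt{\bar N(M)}+CD(M)$, then with probability at least $1-\eta$ there is a positive, strictly decreasing $\Lambda$ for which $X$ satisfies the open irrepresentability condition at $M$.
\end{enumerate}
\end{theorem}

In case (ii), a multiple of $\Lambda$ recovers $M$ once $\Delta(\beta)$ is large enough, by \cite[Theorem 4.1(ii)]{B}. The next result completes the table of the introduction.

\begin{corollary}\label{cor:worst}
Let $s\to\infty$ and $s\le p$. Over patterns with at most $s$ nonzero components,
\[
\max_MN(M)\sim\cN(\sqrt{\log s}),\qquad\max_M\bar N(M)\sim\cN(1/\sqrt\pi),
\]
and $\max_MD(M)^2=o(\cN(1/\sqrt\pi))$. Both maxima are attained asymptotically by $\lfloor s/2\rfloor$ clusters of size two.
\end{corollary}

\subsection{$X$ is a fixed matrix}
In the results above, $\beta$ is chosen before the design is drawn. One may instead ask for a single design which works for all sparse patterns.

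\begin{theorem}\label{th:fixed}
Let the columns $X_1,\dots,X_p$ of $X$ have unit norm, and let $s\le p$.
\begin{enumerate}[(i)]
\item Suppose that $p\ge2n$ and that, for some $\Lambda$ with $\lambda_p>0$, the irrepresentability condition holds for all patterns with at most $s$ nonzero components. Then $n\ge cs^4$, where $c>0$ is universal.
\item If $|X_a'X_b|\le1/(8s^2)$ for all $a\ne b$, then the condition holds for all these patterns with $\lambda_i=s+(s-i)_+$.
\end{enumerate}
\end{theorem}

The exponent $4$ is optimal. Indeed, $I_n$ concatenated with a normalized Hadamard matrix satisfies (ii) when $n\ge64s^4$.

\section{Discussion}\label{sec:disc}

The cubic term is a property of the estimator. Under G with $\Sigma=I_p$, LASSO finds the support from a number of observations of order $(s+\sigma^2/\Delta^2)\log p$ \cite{W}. Least squares on that support, followed by merging absolute values closer than $\Delta/2$, then finds the pattern. Our lower bounds thus measure how much can be gained by post-processing, such as the thresholded and two-step procedures of \cite{GSST,HWBK}.

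Some questions remain open. For correlated Gaussian predictors we have the exact probability and the lower bound of Remark \ref{rem:cov}, but not the optimal weights. Designs which are both correlated and non-Gaussian, covered by \cite{B} for fixed $p$, are not treated here. The condition on $\Delta$ has a sharp constant in Theorem \ref{th:minimax} but not in Theorem \ref{th:pattern}. Finally, Theorem \ref{th:data} locates the threshold precisely only when $D(M)^2=o(\bar N(M))$.

\appendix
\section{Proofs}

We write $\bar\Phi$ for the standard normal tail, $g$ for a standard Gaussian vector, and $\omega(T)=\E\sup_{x\in T}g'x$. Unless stated otherwise, $M\ge0$. Besides Gaussian concentration and the inequalities of Slepian and Sudakov--Fernique \cite{V}, we use the following results.
\begin{enumerate}
\item[T1.] Let $f$ be sublinear and $L$-Lipschitz on $\R^p$, let $T$ be a compact subset of the unit sphere of $\R^n$, and let $\Xi$ be a standard Gaussian $n\times p$ matrix. Then
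\[
\E\sup_{w\in T}f(\Xi'w)\le\E f(g)+L\omega(T),\qquad\E\inf_{w\in T}f(\Xi'w)\ge\E f(g)-L\omega(T).
\]
This is the comparison of Gordon \cite{G} between the processes $w'\Xi b$ and $g'b+L\tilde g'w$, where $b\in\partial f(0)$ and $\tilde g$ is independent of $g$.
\item[T2.] With probability at least $1-2e^{-t^2/2}$, the singular values of a standard Gaussian $n\times k$ matrix, $n\ge k$, are within $\sqrt k+t$ of $\sqrt n$. Under S, $\|X_S'X_S/n-I\|=O_{\Prob}(\sqrt{s/n})$ for a fixed set $S$ of at most $s\le n$ columns \cite[Chapters 4 and 7]{V}.
\item[T3.] The cone $\{x_1\le\dots\le x_s\}$ has statistical dimension $\sum_{i\le s}1/i$ \cite{ALMT}. Hence its intersection with the unit ball has $\omega\le\sqrt{1+\log s}$.
\item[T4.] Let $W$ be $n^{-1/2}$ times a sum of $n$ independent centered vectors in $\R^q$ whose coordinates have bounded subexponential norms. Suppose that the variances of the coordinates of $W$ are bounded away from $0$. Then, uniformly over hyperrectangles, the law of $W$ differs by $O\big((\log^7(qn)/n)^{1/6}\big)$ from the centered Gaussian law with the same covariance \cite[Proposition 2.1]{CCK}.
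\end{enumerate}

\subsection{Proof of Lemma \ref{lem:box}}
Parts (i) and (iv) follow from the definition of majorization. Write $m=m_j$, and let $S_t$ be the sum of the $t$ largest values of $x_i-v_j$ on $\cC_j$. These values sum to $0$. In (ii), $S_t\le a\min(t,m-t)$, which is the corresponding sum for the centered block. In (iii), $S_t$ equals $t(m-t)/m$ times the difference between the mean of the $t$ largest values and the mean of the others. So $S_t\le qt(m-t)/2$, which is again the sum for the centered block.\qed

\subsection{Proofs of Theorem \ref{th:exact} and Corollary \ref{cor:exact}}
The matrix $G=\tX A^{-1/2}$ is standard Gaussian. The matrix $E=X-\tX A^{-1}U'\Sigma$ has i.i.d.\ $\mathrm N(0,\Gamma)$ rows and is independent of $(G,\varepsilon)$. The residual $w$ is a function of $(G,\varepsilon)$ and satisfies $\tX'w=\tL\neq0$. Hence
\begin{equation}\label{eq:Pi}
\Pi=\bar\Pi+E'w=\bar\Pi+\|w\|Z,
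\end{equation}
with $Z\sim\mathrm N(0,\Gamma)$ independent of $(G,\varepsilon)$.

The vector $x=A^{1/2}(\hat\kappa-\kappa)$ minimizes $\frac12\|\varepsilon-Gx\|^2+\rho e'x$. Rotate $\R^k$ so that $e$ is the first basis vector, and write $G=(g|H)$ and $x=(x_1,x_\perp)$. Let $R$ be the projection onto $\col(H)^\perp$, which has dimension $n-k+1$. Minimizing first in $x_\perp$ gives
\[
x_\perp=(H'H)^{-1}H'(\varepsilon-x_1g),\qquad x_1=\frac{g'R\varepsilon-\rho}{\|Rg\|^2},\qquad w=R(\varepsilon-x_1g).
\]
Put $Q_1=\|Rg\|^2$. Let $\sigma\xi_0$ be the coordinate of $R\varepsilon$ along $Rg$, and let $\sigma^2Q_0$ be the squared norm of the rest of $R\varepsilon$. Given $H$, the variables $Q_1,\xi_0,Q_0$ are independent with the stated laws. We obtain $x_1=u$ and $\|w\|^2=\tau^2$.

Given $H$, the pair $(H'g,H'\varepsilon)$ is independent of $(Rg,R\varepsilon)$. So, given $(H,Q_0,Q_1,\xi_0)$, we have $x_\perp\sim\mathrm N(0,(\sigma^2+u^2)(H'H)^{-1})$. Moreover $H$ is independent of $(Q_0,Q_1,\xi_0)$, and $1/c'(H'H)^{-1}c\sim\chi^2_{n-k+2}$ for each unit vector $c$. By the Cram\'er--Wold theorem, the conditional law of $x_\perp$ given $(Q_0,Q_1,\xi_0)$ is that of $\sqrt{(\sigma^2+u^2)/Q_2}\,\xi$. The theorem now follows from \eqref{eq:char}.

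For the corollary, note that $Z$ is symmetric and nondegenerate on $\ker U'$. If $\bar\Pi$ is not interior, then $F-\bar\Pi$ lies in a half-space of $\ker U'$ bounded by a hyperplane through $0$. This gives the bound $1/2$. Otherwise the subdifferential condition for $\alpha\Lambda$ reads $\gamma(Z)^2(\rho^2/Q_1+\sigma^2Q_0/\alpha^2)\le1$. Its probability increases to the stated value as $\alpha\to\infty$. For fixed $\alpha$, the probability of the positivity condition tends to $1$ as $\Delta(\beta)\to\infty$.\qed

\subsection{Proof of Theorem \ref{th:pattern}}
Here $A=\mathrm{diag}(m_j)$, $\rho=\|v\|_m$, $\bar\Pi=\mu$ and $\Gamma=I-P$. Thus the covariances between distinct coordinates of $Z$ are nonpositive. The variance of $Z_i$ is $1-1/m_j$ on $\cC_j$ for $j\ge1$, and $1$ on $\cC_0$. Each $d_j$ with $j\ge1$ and $m_j\ge2$ is at least $\sqrt{\log2}$, so
\begin{equation}\label{eq:rj}
d_1+\dots+d_j\ge r_j\sqrt{\log2}.
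\end{equation}
We write $N=N(M)$. Constants $C$ may change from line to line.

\begin{lemma}\label{lem:budget}
Let $\theta\in(0,\frac12)$, $L>0$ and $x_0,\dots,x_k\ge0$. Suppose that
\[
m_0\bar\Phi(x_0)+\sum_{j\ge1\colon m_j\ge2}m_j\bar\Phi\Big(\frac{x_j}{\sqrt{1-1/m_j}}\Big)\le L .
\]
Then $x_0\ge(1-\theta)d_0-C$ and $\sum_{l=1}^jx_l\ge(1-2\theta)\sum_{l=1}^jd_l-C$ for all $j$, where $C=C(\theta,L)$.
\end{lemma}
\begin{proof}
We have $\bar\Phi(y)\ge c\exp\big(-\frac{y^2}{2(1-\theta)}\big)$ for $y\ge0$, with $c=c(\theta)>0$. This gives the first claim. Call $l\ge1$ bad if $x_l<(1-\theta)d_l$. A bad $l$ contributes at least $c(m_lr_l)^\theta/r_l$ to the sum in the hypothesis. Also
\[
d_l\le C(m_lr_l)^{\theta/2}\le Cr_l^{1-\theta/2}\,(m_lr_l)^\theta/r_l .
\]
So the sum of $d_l$ over bad $l\le j$ is at most $Cr_j^{1-\theta/2}$. By \eqref{eq:rj}, this is at most $\theta\sum_{l=1}^jd_l+C$.
\end{proof}

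\begin{proof}[Proof of (i)]
Suppose that the probability exceeds $\eta$. Recovery requires $\tL\in\col(\tX')$, which has probability $0$ if $n<k$. So $n\ge k$.

The residual for $\alpha\Lambda$ is $\alpha w_1+w_2$, where $w_1=\tX(\tX'\tX)^{-1}\tL$ and $w_2$ is the projection of $\varepsilon$ onto $\col(\tX)^\perp$. These two vectors are orthogonal, and $\|w_1\|^2=\rho^2/Q_1$. As in \eqref{eq:Pi}, simultaneously for all $\alpha$,
\[
\Pi/\alpha=\mu+\|w_1\|Z+\alpha^{-1}\|w_2\|Z^\circ,
\]
where $Z,Z^\circ$ are i.i.d.\ $\mathrm N(0,\Gamma)$ and independent of $(w_1,w_2)$.

Let $\theta=\eta/6$. Choose $n'=(1+\theta)n+C$ with $\Prob(Q_1>n')\le\eta/2$, and put $\tau_0=\rho/\sqrt{n'}$. Let $x_j=a_j^+/\tau_0$ and $x_0=a_0/\tau_0$. Suppose that $Q_1\le n'$ and that some $\alpha\Lambda$ recovers $M$. By Lemma \ref{lem:box}(i), the following event then occurs:
\[
\mathcal E=\{\text{for all $j$ and all }i\in\cC_j,\quad Z_i\le x_j\ \text{ or }\ Z^\circ_i<0\}.
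\]
Hence $\Prob(\mathcal E)\ge\eta/2$.

Discard the coordinates of variance $0$, and put $q_i=\Prob(Z_i>x_j)$ for $i\in\cC_j$. Slepian's inequality, applied to $Z$ given $Z^\circ$, yields
\[
\Prob(\mathcal E)\le\E\prod_i\big(1-q_i+q_i\mathbf 1_{(Z^\circ_i<0)}\big).
\]
Expand the product and apply Slepian's inequality to $Z^\circ$ in each term. This gives $\Prob(\mathcal E)\le\prod_i(1-q_i/2)$, and so $\sum_iq_i\le2\log(2/\eta)$. Thus Lemma \ref{lem:budget} applies to $x$. By symmetry it also applies with $a_j^-$ in place of $a_j^+$.

Now \eqref{eq:stack} gives $v_j/\tau_0\ge(1-2\theta)h_j(d)-C$ for all $j$. Therefore
\[
\sqrt{n'}=\|v\|_m/\tau_0\ge(1-2\theta)\sqrt N-C\sqrt s .
\]
It follows that $n'\ge(1-5\theta)N-Cs$, and hence $n\ge(1-\eta)N-Cs$. This contradicts the hypothesis if its constant is large enough.
\end{proof}

\begin{proof}[Proof of (ii)]
Let $\theta\in(0,1)$ be small, and choose $R\ge2$ with $1/R+R^{-\theta}/\theta\le\eta/3$. Put
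\[
x_0=\sqrt{2\log(R\max(m_0,1))},\qquad x_j=\sqrt{2(1+\theta)(1-1/m_j)\log\big(m_j(r_j+R)\big)}.
\]
By a union bound, the event
\begin{equation}\label{eq:Zbox}
|Z_i|\le x_j\quad\text{for all $j\ge0$ and all }i\in\cC_j
\end{equation}
fails with probability at most $1/R+\sum_{r\ge1}(r+R)^{-1-\theta}\le\eta/3$.

We have $x_0\le d_0+C$, and $x_l\le(1+\theta)d_l+2\sqrt{R/r_l}$ when $l\ge1$ and $m_l\ge2$. Summing and using \eqref{eq:rj},
\[
h_j(x)\le(1+\theta)h_j(d)+C+C\sqrt{r_j}\le(1+2\theta)h_j(d)+C .
\]
For $\theta$ small in terms of $\eta$, this gives $\|h(x)\|_m^2\le(1+\eta/2)N+Cs$. If the constant in the hypothesis is large, the right side is at most $(1-\eta/4)n$.

Let $t>0$. Let $\Lambda^{(0)}$ be constant and equal to $tx_0$. Let $\Lambda^{(j)}$ be as in Lemma \ref{lem:box}(ii), with $v_j=th_j(x)$ and $a=tx_j$. This sequence is monotone, and $\rho^2\le(1-\eta/4)nt^2$. Assume for the moment that
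\begin{equation}\label{eq:noise}
n\sigma^2\le\eta t^2/16 .
\end{equation}
Since $n\ge Ck$ with $C$ large, $Q_0,Q_1,Q_2$ all lie in $[(1-\eta/16)n,2n]$ with probability at least $1-\eta/3$. Then $\tau^2\le(1-\eta/8)t^2+2n\sigma^2\le t^2$. By \eqref{eq:Zbox} and Lemma \ref{lem:box}, the subdifferential condition holds.

Theorem \ref{th:exact} gives
\[
\hat\kappa=\kappa-\frac v{Q_1}+A^{-1/2}\Big(\frac{\sigma\xi_0}{\sqrt{Q_1}}\,e+\sqrt{\tfrac{\sigma^2+u^2}{Q_2}}\;\xi\Big).
\]
With probability at least $1-\eta/3$, $|\xi_0|\le C$ and $\|\xi\|_\infty\le C\sqrt{\log(2p)}$. Then $\sigma+|u|\le Ct/\sqrt n$, and the last term has sup-norm at most $Ct\sqrt{\log(2p)}/n$. With $v_0=0$, we also have $v_j-v_{j-1}=t(x_j+x_{j-1})\le Ct\sqrt{\log(2p)}$. So the gaps of $\hat\kappa$ differ from those of $\kappa$ by at most $C_1t\sqrt{\log(2p)}/n$, where $C_1=C_1(\eta)$.

Choose $t=n\Delta/(2C_1\sqrt{\log(2p)})$. Then $\hat\kappa\in\cK$, and \eqref{eq:noise} follows from the hypothesis on $\Delta$.
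\end{proof}

\begin{proof}[Proof of Remark \ref{rem:cov}(ii)]
Let $\nu$ be the least eigenvalue of $\Sigma$. Then
\[
x'\Gamma x=\min_{y\in\col(U)}(x-y)'\Sigma(x-y)\ge\nu\,x'(I-P)x,\qquad\rho^2\ge\|v\|_m^2/(\chi\nu).
\]
For pairs, $a_j^+=a_j^-$. The set $F$ lies in the symmetric convex set $S$ defined by $|x_i-x_{i'}|\le2a_j^+$ for each pair $\cC_j=\{i,i'\}$ and by $|x_i|\le a_0$ on $\cC_0$. By Anderson's inequality \cite{A}, the probability of recovery is at most $\Prob(\|v\|_m(\chi Q_1)^{-1/2}Z\in S)$, where now $Z\sim\mathrm N(0,I-P)$. The proof of (i) then applies with $\chi n'$ in place of $n'$.
\end{proof}

\subsection{Proof of Theorem \ref{th:minimax}}
The next lemma replaces Theorem \ref{th:exact}. Vectors supported on a set $S$ are identified with their restrictions to $S$.

\begin{lemma}\label{lem:lin}
Assume S, $p\to\infty$ and $s^2+\log p=o(n)$. Take any sequences of weights $\Lambda$ and of vectors $\beta\ne0$ with support $S$, $|S|\le s$. Put
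\[
\tau^2=\|\mu\|^2/n+n\sigma^2,\qquad z=\varepsilon+X\mu/n,\qquad y=X_S'z-\mu .
\]
Then $\tX$ has rank $k$ with probability tending to $1$, and the following hold.
\begin{enumerate}[(a)]
\item $\|U\hat\kappa-\beta+\mu/n\|=O_\Prob(\tau\sqrt s/n)$.
\item $\|\Pi_S-\mu-(I-P)y\|=o_\Prob(\tau)$.
\item $\max_{l\notin S}|\Pi_l|\le(1+o_\Prob(1))\tau\sqrt{2\log p}$, with equality if $s\le p/2$.
\item If $i\ne i'$ lie in the same nonzero cluster, then $y_i-y_{i'}$ is a sum of $n$ independent centered variables with subexponential norms $O(\tau/\sqrt n)$. Its variance is $2\tau^2+O(\mu_i^2/n)$. Such differences are uncorrelated for disjoint pairs.
\end{enumerate}
\end{lemma}
\begin{proof}
The coordinates $z_\nu$ are independent and centered, with variance $\tau^2/n$ and sub-Gaussian norm $O(\tau/\sqrt n)$. Direct computation gives $\E X_{\nu i}z_\nu=\mu_i/n$ and
\[
\E X_{\nu i}^2z_\nu^2=\frac{\tau^2}n+O\Big(\frac{\mu_i^2}{n^2}\Big),\qquad\E X_{\nu i}X_{\nu i'}z_\nu^2=\frac{2\mu_i\mu_{i'}}{n^2}\quad(i\ne i').
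\]
Since $\mu$ is constant on clusters, (d) follows. We also get $\|y\|=O_\Prob(\tau\sqrt s)$.

The claim on the rank follows from T2. Let $\delta=U\hat\kappa-\beta+\mu/n\in\col(U)$. Then $w=z-X\delta$ and $\Pi_S=\mu+y-X_S'X_S\delta$. The identity $P\Pi=\mu$ becomes $PX_S'X_S\delta=Py$. By T2, $\|\delta\|=O_\Prob(\tau\sqrt s/n)$, which is (a). By T2 again,
\[
\|X_S'X_S\delta-n\delta\|=O_\Prob(\tau s/\sqrt n)=o_\Prob(\tau).
\]
Applying $P$ gives $\|Py-n\delta\|=o_\Prob(\tau)$, and (b) follows.

For (c), note that $\|X\delta\|=O_\Prob(\tau\sqrt{s/n})=o_\Prob(\tau n^{-1/4})$. Moment bounds for $z$ then give $\|w\|=(1+o_\Prob(1))\tau$ and $\|w\|_3^3=O_\Prob(\tau^3/\sqrt n)$. Given $(X_S,\varepsilon)$, the variables $\Pi_l=X_l'w$ with $l\notin S$ are independent. Each entry $\zeta$ of $X$ satisfies $|\log\E e^{x\zeta}-x^2/2|\le C|x|^3$ for all real $x$, with $C=C(K)$.

Let $c$ be a unit vector with $\|c\|_3^3=O(n^{-1/2})$, and let $b\to\infty$ with $b=o(\sqrt n)$. Then $b^{-2}\log\E\exp(xbX_l'c)\to x^2/2$ for every $x$. The G\"artner--Ellis theorem \cite[Theorem 2.3.6]{DZ} gives
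\[
\Prob(|X_l'c|>b)=\exp\big(-(1+o(1))b^2/2\big).
\]
This holds for all sequences $(l,c)$, hence uniformly. Take $c=w/\|w\|$ and $b=(1\pm\theta)\sqrt{2\log p}$ with $\theta>0$ arbitrary. The upper bound in (c) follows from a union bound, and the lower bound from independence.
\end{proof}

Write $N_0=\int_0^s\ell(x)^2dx$. Since $\ell$ is increasing and $\ell(x)\ge\ell(s)x/s$,
\begin{equation}\label{eq:N0}
N_0\ge\frac{s\,\ell(s)^2}3,\qquad N_0-\ell(s)^2\le\sum_{i=1}^s\ell(s-i)^2\le N_0 .
\end{equation}

\begin{proof}[Proof of (i)]
Choose $\theta$ with $n_*\le(1-\theta)^4n$ eventually, and put $t=(1-\theta)n\Delta/\ell(s)$. Take any sequence $\beta\in\cB(s,\Delta)$. Lemma \ref{lem:lin} applies because $n\ge N_0$. By \eqref{eq:N0},
\[
\tau^2\le\frac{t^2N_0}n+n\sigma^2\le\frac{t^2n_*}{(1-\theta)^2n}\le(1-\theta)^2t^2,\qquad\frac{\mu_i^2}n\le\frac{3t^2}s .
\]

\emph{Positivity.} We have $v_j-v_{j-1}\le\lambda_1\le(1-\theta)n\Delta$, where $v_0=0$. Also $\tau\sqrt s/n\le\Delta\sqrt s/\ell(s)=o(\Delta)$. By (a), all gaps of $\hat\kappa$ are at least $(\theta-o_\Prob(1))\Delta$.

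\emph{Null cluster.} By (c), $|\Pi_l|\le t\sqrt{2\log p}=\lambda_p$ on $\cC_0$ with probability tending to $1$.

\emph{Nonzero clusters.} Their blocks are arithmetic with step $2t\sqrt{\log s}$. By Lemma \ref{lem:box}(iii) and (b), it suffices that $|y_i-y_{i'}|\le xt$ within each cluster. Here $x=2\sqrt{\log s}-1$ for clusters of size two, and $x=3\sqrt{\log s}-1$ for larger clusters.

A centered variable $\zeta$ with subexponential norm at most $B$ satisfies $\log\E e^{b\zeta}\le b^2\E\zeta^2/2+C|b|^3B^3$ for $|b|\le c/B$. With (d), Chernoff's bound gives, for both values of $x$,
\[
\Prob(|y_i-y_{i'}|>xt)\le2\exp\Big(-\frac{(1-o(1))x^2}{4(1-\theta)^2}\Big).
\]
This is $o(1/s)$ for the first value and $o(1/s^2)$ for the second. There are at most $s$ pairs of the first kind and $s^2$ of the second, so a union bound concludes.
\end{proof}

\begin{proof}[Proof of (ii)]
Suppose that, along a subsequence, some $\Lambda$ recovers each $\beta\in\cB(s,\Delta)$ with probability at least $c_0>0$. Fix $\theta\in(0,1)$, and put
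\[
\tau_*^2=\frac1n\sum_{i\le s}\lambda_i^2+n\sigma^2,\qquad i_0=\lceil\sqrt s\,\rceil .
\]

\emph{Step 1: most gaps of $\Lambda$ are large.} Let $I$ be the set of even integers, or the set of odd integers, in $[i_0,s-1]$. Take $\beta\in\cB(s,\Delta)$ with $\beta_1\ge\dots\ge\beta_s>0$, whose nonzero ties are exactly $\beta_i=\beta_{i+1}$ for $i\in I$. Then
\[
0\le\sum_{i\le s}\lambda_i^2-\|\mu\|^2=\frac12\sum_{i\in I}(\lambda_i-\lambda_{i+1})^2\le\lambda_{i_0}^2\le\frac{n\tau_*^2}{i_0}.
\]
So $\tau\sim\tau_*$. Also $\mu_i^2/n\le\tau_*^2/i_0$ for $i\in I$. By (d), the differences $y_i-y_{i+1}$, $i\in I$, are uncorrelated, with variances $(2+o(1))\tau_*^2$.

Let $I'$ be the set of $i\in I$ with $\lambda_i-\lambda_{i+1}\le2(1-\theta)\tau_*\sqrt{\log s}$. Recovery forces $|\Pi_i-\Pi_{i+1}|\le\lambda_i-\lambda_{i+1}$. By (b) and T4, for large $s$,
\begin{align*}
c_0-o(1)&\le\Prob\Big(|y_i-y_{i+1}|\le\big(2(1-\theta)\sqrt{\log s}+1\big)\tau_*\ \text{ for all }i\in I'\Big)\\
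&\le\big(1-s^{-(1-\theta)}\big)^{|I'|}+o(1).
\end{align*}
Hence $|I'|=O(s^{1-\theta})$. Using both parities, all but $o(s)$ of the first $s-1$ gaps of $\Lambda$ exceed $2(1-\theta)\tau_*\sqrt{\log s}$.

\emph{Step 2: the weights are large.} If $s\le p/2$, then (c) and Lemma \ref{lem:box}(i), applied to the same $\beta$, give $\lambda_{s+1}\ge(1-\theta)\tau_*\sqrt{2\log p}$ eventually. If $s>p/2$, then $\sqrt{\log p}=o(\ell(s))$. In both cases, uniformly in $i\le s$,
\[
\lambda_i\ge(1-\theta)\tau_*\ell(s-i)-o(\tau_*\ell(s)).
\]
By \eqref{eq:N0},
\begin{equation}\label{eq:large}
\sum_{i\le s}\lambda_i^2\ge\big((1-\theta)^2-o(1)\big)\tau_*^2N_0,\qquad\lambda_1\ge(1-\theta-o(1))\tau_*\ell(s).
\end{equation}

\emph{Step 3: the noise term.} Take $\beta=(\Delta,0,\dots,0)'$. Part (a), with $s=1$, gives $\hat\kappa_1=\Delta-\lambda_1/n+O_\Prob(\tau_*/n)$. Since $\hat\kappa_1>0$ with probability at least $c_0-o(1)$, we get
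\[
n\Delta\ge\lambda_1-O(\tau_*)\ge(1-\theta-o(1))\tau_*\ell(s).
\]
Insert this and \eqref{eq:large} into the definition of $\tau_*$:
\[
\tau_*^2=\frac1n\sum_{i\le s}\lambda_i^2+\frac{\sigma^2}{n\Delta^2}(n\Delta)^2\ge\big((1-\theta)^2-o(1)\big)\tau_*^2\,\frac{n_*}n .
\]
As $\theta$ is arbitrary, this contradicts $\limsup n/n_*<1$.

In the Gaussian case it remains to treat subsequences with $n=O(s^2+\log p)$. There $n=o(\cN(\sqrt{\log s}))$. The claim follows from Theorem \ref{th:pattern}(i) and Corollary \ref{cor:worst}, applied to a pattern made of pairs.
\end{proof}

\subsection{Proof of Theorem \ref{th:data}}
For $x\in\R^p$ let $\bar x_j$ be its mean on $\cC_j$, and define
\[
f_j(x)=\max_{\cC_0}|x|+\sum_{1\le l<j}\Big(\max_{\cC_l}x-\min_{\cC_l}x\Big)+\Big(\bar x_j-\min_{\cC_j}x\Big).
\]
These functions satisfy $0\le f_1\le\dots\le f_k$ and depend only on $(I-P)x$. They are sublinear and $L$-Lipschitz with $L=\sqrt{2r_k+1}$, and $\E f_j(g)=h_j(\bar d)$.

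Let $G=\tX A^{-1/2}$, and let $\bar\cK$ be the closure of $\cK$. For $v\in\bar\cK$ put $w(v)=G(G'G)^{-1}A^{1/2}v$. Then the cluster means of $X'w(v)$ are the $v_j$. Let $w_2$ be the projection of $\varepsilon$ onto $\col(G)^\perp$, and put
\[
\mathcal W=\{w(v)+tw_2\colon v\in\bar\cK,\ t\ge0\}.
\]
Let $T$ be the set of unit vectors in $\mathcal W$.

\emph{Step 1: $T$ has small width.} With probability at least $1-\eta/2$, the singular values of $G$ are within $\sqrt k+C$ of $\sqrt n$, and their ratios are at most $C$. This follows from T2 and $n\ge2k$; for bounded $n$, use that $G$ has full rank almost surely. Condition on $(G,\varepsilon)$ in this event.

For a unit vector $w(v)+tw_2$, both summands have norm at most $1$, so $\|A^{1/2}v\|\le\|G\|$. The cone $A^{1/2}\bar\cK$ is isometric to a subcone of the monotone cone in $\R^s$. By the Sudakov--Fernique inequality and T3,
\[
\omega(T)\le\|G(G'G)^{-1}\|\,\|G\|\sqrt{1+\log s}+1\le C\sqrt{\log(2s)} .
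\]

\emph{Step 2: a uniform estimate.} The matrix $X(I-P)$ is independent of $(G,\varepsilon)$. So in $f_j(X'w)$ we may treat $X$ as a standard Gaussian matrix independent of $T$. The supremum and the infimum of $f_j(X'w)$ over $T$ are $L$-Lipschitz in this matrix. We apply T1, Gaussian concentration and a union bound over $j\le s$. With conditional probability at least $1-\eta/2$, we obtain $|f_j(X'w)-h_j(\bar d)|\le CL\sqrt{\log(2s)}$ for all $j$ and all $w\in T$. Consequently, with $\bar N=\bar N(M)$, $D=D(M)$ and $C_1=C_1(\eta)$,
\begin{equation}\label{eq:unif}
\Big|\,\|f(X'w)\|_m-\sqrt{\bar N}\,\|w\|\,\Big|\le C_1D\|w\|\qquad\text{for all }w\in\mathcal W .
\end{equation}

\emph{Step 3: proof of (i).} Suppose that some $\Lambda$ recovers $M$. Its residual is $w=w(v)+w_2\in\mathcal W\setminus\{0\}$. By Lemma \ref{lem:box}(i), $\Pi=X'w$ satisfies $\max_{\cC_0}|\Pi|\le\min_{\cC_1}\Pi$ and $\max_{\cC_j}\Pi\le\min_{\cC_{j+1}}\Pi$. Adding these inequalities gives $v_j\ge f_j(\Pi)$. Thus
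\[
(\sqrt n+\sqrt k+C)\|w\|\ge\|G'w\|=\|v\|_m\ge\big(\sqrt{\bar N}-C_1D\big)\|w\| .
\]
Since $\sqrt k+C=O(D)$, this contradicts the hypothesis of (i) when its constant is large.

\emph{Step 4: proof of (ii).} Define $\Psi\colon\bar\cK\to\bar\cK$ by $\Psi_j(v)=j+f_j(X'w(v))$. We have $\|w(v)\|\le\|v\|_m/(\sqrt n-\sqrt k-C)$. By \eqref{eq:unif} and the hypothesis of (ii), $\|\Psi(v)\|_m\le k\sqrt s+\vartheta\|v\|_m$ for some $\vartheta<1$. So $\Psi$ maps the intersection of $\bar\cK$ with a large ball into itself, and by Brouwer's theorem it has a fixed point $v$. The vector $x=X'w(v)$ lies in $X'X\col(U)$ and satisfies
\[
\min_{\cC_1}x-\max_{\cC_0}|x|=1,\qquad\min_{\cC_{j+1}}x-\max_{\cC_j}x=1\quad(1\le j<k).
\]
Sort $|x|$ in nonincreasing order. Add to each block $j\ge1$ a small strictly decreasing vector with sum $0$, and to block $0$ a small strictly decreasing positive vector. The result is a positive, strictly decreasing $\Lambda$. For this $\Lambda$ we have $U'x=\tL$, and all the other majorization inequalities are strict. Hence $x$ lies in the relative interior of $F$.\qed

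\subsection{Proof of Corollary \ref{cor:worst}}
For $s\ge3$ we have $2d_j\le m_j\sqrt{\log s}$. To see this, use $m_jr_j\le s$ if $m_j=2$, $m_jr_j\le s^{3/2}$ if $m_j=3$, and $m_jr_j\le s^2$ if $m_j\ge4$.

Next, the range of $g_1,\dots,g_m$ is at most $\frac12\sum_i|g_i-g_{i+1}|$, with indices modulo $m$. Taking expectations gives $2\bar d_j\le m_j/\sqrt\pi$, with equality for $m_j=2$.

So $h_j(d)$ and $h_j(\bar d)$ are at most $\sqrt{2\log(2p)}+a(m_1+\dots+m_{j-1}+m_j/2)$, with $a=\sqrt{\log s}$ and $a=1/\sqrt\pi$ respectively. Jensen's inequality gives the upper bounds $(1+o(1))\cN(a)$.

For pairs, $d_j=\sqrt{\log(2j)}$ and $\bar d_j=1/\sqrt\pi$. If $s\le p/2$, then $d_0\sim\bar d_0\sim\sqrt{2\log p}$. If $s>p/2$, the term $\sqrt{2\log p}$ in \eqref{eq:calN} is negligible. The sums defining $N$ and $\bar N$ are then Riemann sums equivalent to $\cN(a)$. Finally $D(M)^2=O(s^2\log s)=o(s^3)$.\qed

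\subsection{Proof of Theorem \ref{th:fixed}}
(i) Here patterns may have arbitrary signs. Let $q=\lfloor s/2\rfloor$. By decreasing $c$ we may assume $q\ge34$. Choose $i\in[q,s-1]$ with $\delta:=\lambda_i-\lambda_{i+1}\le\lambda_q/q$. Fix any set $S$ of size $i+1$, and let $W=X_S'X_S$. Patterns without ties on $S$ show that $\col(W)$ contains all sign changes of $(\lambda_1,\dots,\lambda_{i+1})'$. So $W$ is invertible. Put $H=W^{-1}$ and $\bar H=\max_aH_{aa}$.

Take a pattern with support $S$ whose lowest nonzero cluster is a pair $\{a,b\}$, with signs $1$ and $\varsigma=\pm1$, and whose other nonzero clusters are singletons. The irrepresentability condition provides $x\in\R^S$ with $(Hx)_a=\varsigma(Hx)_b$, such that
\begin{itemize}
\item $x_a=v_1+t$ and $x_b=\varsigma(v_1-t)$ for some $|t|\le\delta/2$;
\item the other $x_l$ form the signed permutation of $\lambda_1,\dots,\lambda_{i-1}$ prescribed by the pattern.
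\end{itemize}
The equation for $x$ reads
\[
\sum_{l\ne a,b}(H_{al}-\varsigma H_{bl})x_l+v_1(H_{aa}-H_{bb})+t(H_{aa}+H_{bb}-2\varsigma H_{ab})=0 .
\]
Reverse the signs of all singletons and subtract the two equations. The sum over $l$ is then seen to be at most $\frac\delta2(H_{aa}+H_{bb}-2\varsigma H_{ab})$ in absolute value. Averaging over $\varsigma$ gives $|\sum_{l\ne a,b}H_{al}x_l|\le\delta\bar H$.

The index $b$ and the signs and order of the singletons are arbitrary. Hence any $q-1$ off-diagonal entries in row $a$ of $H$ have absolute sum at most $\bar H/q$. All of them together have absolute sum at most $3\bar H/q$. From $(HW)_{aa}=1$ and $|W_{al}|\le1$ we get $|H_{aa}-1|\le3\bar H/q$, so $\bar H\le2$. In the maximum row sum norm, $H-I$ therefore has norm at most $12/q\le1/2$, and $W-I$ has norm at most $24/q$.

Since $S$ is arbitrary, for each $a$ the $q$ largest values of $|X_a'X_l|$, $l\ne a$, sum to at most $24/q$. The others are at most $24/q^2$. As in the Welch bound \cite{We}, the Cauchy--Schwarz inequality for the eigenvalues of $X'X$ gives
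\[
\frac pn\le\frac1p\sum_{a,l}(X_a'X_l)^2\le1+\frac{576}{q^2}+\frac{576\,p}{q^4}\le\frac{3p}{4n}+\frac{576\,p}{q^4}.
\]
Thus $n\ge q^4/2304$.

(ii) Let $B=X'X-I$. For $b\in\col(U)$ we have $\|Bb\|_\infty\le\|b\|_\infty/(8s)$, and $P$ does not increase the sup-norm. So $b=\mu-PBb$ has a solution in $\col(U)$, and $\|b\|_\infty\le2\|\mu\|_\infty\le4s$. The vector $x=X'Xb=b+Bb$ satisfies $Px=\mu$ and $\|x-b\|_\infty\le1/2$. Its range on each nonzero cluster is at most $1$, and $|x_l|\le1/2$ on $\cC_0$. By Lemma \ref{lem:box}(iii) and (iv), $x\in F$.\qed

\end{document}
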